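\documentclass[twocolumn,prl]{revtex4}
\usepackage{amssymb,amsmath}
\begin{document}

\title{Exact master curve for the deformation of crosslinked semiflexible polymer networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The elasticity of cytoskeletal and other filamentous networks depends on whether their filaments stretch or bend under strain. Simulations of planar random networks suggest that the crossover between these responses follows a single master curve, which has so far only been fitted or approximated. We prove that this curve exists in the limit of many crosslinks per filament, and we determine it. All moduli equal their affine values times one function of the filament length, given by a parameter-free recursion for a single rod. The crossover length differs from those proposed before, and the Poisson ratio keeps its affine value throughout.
\end{abstract}

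\maketitle

Living cells owe much of their rigidity to crosslinked networks of stiff protein filaments such as F-actin~\cite{review}. Unlike the strands of a rubber, these filaments keep their direction across many crosslinks, and they bend far more easily than they stretch. Such a network need not deform \emph{affinely}, and its moduli can lie orders of magnitude below the affine estimate. Predicting how far below is a basic problem in the physics of semiflexible gels.

The standard setting for this question is the planar Mikado model. Its filaments have length $L$, crosslink spacing $l_{\rm c}$, and stretching and bending moduli $\mu$ and $\kappa$, which define $l_{\rm b}=\sqrt{\kappa/\mu}$. Head, Levine and MacKintosh~\cite{hlm} found numerically that the reduced shear modulus $G/G_{\rm affine}$ collapses onto a function of $L/\lambda$, where $\lambda=l_{\rm c}(l_{\rm c}/l_{\rm b})^{z}$ and $z=1/3$. They also noticed that the Poisson ratio stays close to its affine value even when $G$ does not. A scaling argument later gave $z=2/5$~\cite{long}. In the bending regime such a collapse implies a density exponent $3+2/z$, for which Wilhelm and Frey measured $6.67$~\cite{wf}. The floppy mode theory of Heussinger and Frey gives $7$ by scaling, \emph{i.e.}\ $z=1/2$, and $6.75$ self-consistently~\cite{hf}. Effective medium theories also describe the crossover~\cite{das,chen}. That of Ref.~\cite{chen} ties each filament to an affine background by uniform springs, much as in the shear-lag model of Cox~\cite{cox}, and again has $z=1/2$. All of these theories rest on uncontrolled approximations.

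In this letter we prove that a master curve exists as $L/l_{\rm c}\to\infty$, and we identify it. Stress passes between filaments through rare, very small triangles, which link the filaments into a random tree. A shear-lag description then becomes exact, provided that its springs are random and obey a cavity recursion of the kind familiar from localization theory~\cite{aat}. We find $z=2/3$.

We deposit straight filaments as a Poisson process, with $N$ midpoints per unit area and uniform orientations, in a periodic cell of side $W\ge10L$. Every intersection is a freely rotating crosslink, and these occur along a filament at the rate $1/l_{\rm c}=2NL/\pi$. Filament $i$ has direction $\hat t_i$ at angle $\theta_i$. Under a macroscopic strain $\epsilon$ its displacement is the affine one plus a periodic part, with axial and transverse components $v_i(s)$ and $w_i(s)$. Displacements agree at crosslinks. Twice the energy, in linear response at zero temperature, is
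\begin{equation}
H=\sum_i\int_0^L\!ds\left[\mu(\epsilon_i+v_i')^2+\kappa(w_i'')^2\right],
\end{equation}
where $\epsilon_i=\hat t_i\cdot\epsilon\,\hat t_i$. The moduli are the coefficients of the quadratic form $\langle\min H\rangle/W^2$. Setting $v=w=0$ gives the mean value $H_{\rm aff}=NW^2\mu L\langle\epsilon_i^2\rangle$, and $G_{\rm affine}=\pi\mu/16l_{\rm c}$.

The master curve has two ingredients. The first is geometric. A beam of unit bending modulus, pinned at its end and then at successive gaps $\ell_1,\ell_2,\dots$, resists rotation of that end with stiffness
\begin{equation}
\chi(\ell_1,\ell_2,\dots)=\frac{4}{\ell_1}\left[1-\frac{1}{4+\ell_1\chi(\ell_2,\dots)}\right].
\label{e:chi}
\end{equation}
This follows because a span $\ell$ with end slopes $a,b$ has $\int(w'')^2=4(a^2+ab+b^2)/\ell$. Each step of (\ref{e:chi}) contracts by at least a factor $4$, and $3\le\ell_1\chi\le4$. Draw three lines through a point at angles $0,\theta_1,\theta_2$, and cut them by an isotropic Poisson line process of unit crossing rate. Let $Z$ be the sum of $\chi$ over the six arms, and let $\zeta(\theta_1,\theta_2)=\langle\sqrt Z\rangle$. It lies between $\sqrt{3\pi}$ and $12\sqrt\pi$.

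The second ingredient is a recursion for the distribution of a compliance $R$. On a rod $0\le s\le\Lambda$ place Poisson points $\alpha=(s,x,\theta_1,\theta_2)$, with $x>0$ and $0\le\theta_{1,2}<\pi$, at intensity $\frac14\zeta\,ds\,dx\,d\theta_1d\theta_2$. Give each point two independent copies $R_1,R_2$ of $R$ and a spring
\begin{equation}
q_\alpha=\frac{\sin^2(\theta_2-\theta_1)}{x^2+R_1\sin^2\theta_2+R_2\sin^2\theta_1}.
\label{e:q}
\end{equation}
Let $g$ be the Green function of $-\partial_s^2+\sum_\alpha q_\alpha\delta(s-s_\alpha)$ with free ends. The new $R$ is $g(s,s)$ at a uniformly random $s$. Starting from $R=0$, the iterates increase to a fixed point, and with its springs we define
\begin{equation}
\Phi(\Lambda)=1-\frac{\langle g(0,0)+g(\Lambda,\Lambda)-2g(0,\Lambda)\rangle}{\Lambda}.
\label{e:Phi}
\end{equation}

Our result is that, \emph{as $L/l_{\rm c}\to\infty$,}
\begin{equation}
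\frac{\langle\min H\rangle}{H_{\rm aff}}-\Phi\!\left(\frac L\lambda\right)\to0,
\qquad
\lambda=l_{\rm c}\left(\frac{l_{\rm c}}{l_{\rm b}}\right)^{2/3},
\label{e:main}
\end{equation}
\emph{uniformly in $l_{\rm b}$, $W$ and $\epsilon\neq0$. The function $\Phi$ is positive, continuous and nondecreasing, and}
\begin{equation}
\Phi\sim c_0\Lambda^3\ \ (\Lambda\to0),\quad
1-\Phi\sim\frac{c_\infty}{\Lambda}\ \ (\Lambda\to\infty),
\label{e:ends}
\end{equation}
\emph{with $0<c_0,c_\infty<\infty$.} Uniformity in $W$ includes the infinite system. Since the same factor multiplies every modulus, the Poisson ratio tends to its affine value at each fixed $L/\lambda$. If instead $L/\lambda$ is held fixed with any $0<z<2/3$, then (\ref{e:main}) gives $G/G_{\rm affine}\to0$. The earlier collapses therefore cannot persist at high density.

For the proof we set $L=\mu=1$, $n=1/l_{\rm c}$ and $\beta=\kappa n^5=\Lambda^3$. The ratio in (\ref{e:main}) lies in $[0,1]$ and is monotone in $\beta$. Given the stated properties of $\Phi$, it thus suffices to treat a fixed $\beta$, a fixed $\epsilon$ of unit norm, and a sequence of sizes $W$ that converges or diverges. Then $H_{\rm aff}$ is of order $nW^2$. Constants $c,C$ may depend on $\beta$, and $\bar v_i$ is the midpoint value of $v_i$.

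We use three standard facts about Poisson processes. The Mecke formula writes the mean of a sum over tuples of filaments as an integral over inserted filaments~\cite{lp}. The Poincar\'e inequality bounds a variance by the mean square change on inserting one filament, integrated against the intensity~\cite{lp}. Finally, the number of pairs with a given property differs from a Poisson variable of equal mean, in total variation, by at most $C$ times the mean number of couples of such pairs that share a member~\cite{dst}.

As in the floppy mode construction~\cite{hf}, the $v_i$ may be chosen freely. They fix the transverse displacement at the crosslink of $i$ and $j$ as
\begin{equation}
w_i=\frac{v_j-v_i\cos(\theta_j-\theta_i)}{\sin(\theta_j-\theta_i)}.
\label{e:w}
\end{equation}
Let filaments $1$ and $2$ cross filament $0$ a distance $l$ apart. Put $\sigma_0=\sin(\theta_2-\theta_1)$ and cyclically, and write $(\sigma v)=\sigma_0v_0+\sigma_1v_1+\sigma_2v_2$. Subtracting two instances of (\ref{e:w}), the mean slope $\omega$ of $w_0$ between the crosslinks obeys
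\begin{equation}
D\omega=(\sigma v)+\dots,\qquad|D|=l\,|\sigma_1\sigma_2|.
\label{e:slope}
\end{equation}
The dots denote the change of $v_0$ between the crosslinks, with a coefficient of size at most one. Here $D$ is the value of $(\sigma v)$ in a unit rigid rotation, so it is common to all three sides. A small triangle therefore turns as a whole, against the stiffness $\kappa nZ$ of its arms. This suggests replacing it by a spring of energy $k(\sigma v)^2$, with
\begin{equation}
k=\beta Z/\xi^2,\qquad\xi=n^2|D|.
\label{e:k}
\end{equation}
The importance of short segments was recognized in Ref.~\cite{hf}, where they are assigned a stiffness $\kappa/l^3$. Allowing them to turn lowers this to order $\kappa/(l^2l_{\rm c})$, which is the origin of the different exponent. We justify (\ref{e:k}) below by matching bounds.

Pairs cross a given filament at intensity $\frac18n^2|\sigma_1\sigma_2|\,ds\,dl\,d\theta_1d\theta_2$, with $l$ signed. This equals
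\begin{equation}
\tfrac14\,ds\,d\xi\,d\theta_1d\theta_2,\qquad\xi>0.
\label{e:int}
\end{equation}
Fix a cutoff $K'$ and call such a triple a \emph{junction} if $\xi\le K'$. With $J=\lceil\ln n\rceil$, we call a junction \emph{regular} under the following conditions. Its members cross pairwise, and no other filament meets its sides. Each arm has $J$ spans, which overlap no such spans of another junction. The span lengths times $n$, all the crossing sines involved, and $\xi$ lie in $[n^{-0.01},n^{0.01}]$. By the Mecke formula a given filament belongs to an irregular junction with probability $o(1)$. For a regular junction we compute $Z$ from these $J$ spans, in units of $1/n$, with free outer ends. Clamping the ends changes $Z$ by a factor $1+o(1)$, by the contraction in (\ref{e:chi}).

Seen from a typical filament $o$, the junctions converge to a random tree, in the local sense of Ref.~\cite{as}. In this tree each rod carries Poisson junctions of intensity (\ref{e:int}). Each junction has its own independent $Z$, and attaches two new rods at independent uniform positions along them.

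To see this, fix a finite tree of given depth and apply the Mecke formula to its rods. Their placement measure is the product of the intensities (\ref{e:int}). For almost every placement they form no further junction among themselves at large $n$, and a single further filament completes one with probability $O(1/n)$. Among further pairs forming junctions with them, those with a sine below $n^{-0.01}$ have mean number $o(1)$. Couples of the remaining pairs that share a member have mean number $O(n^{-0.98})$. The probability that the interior rods have no further junction thus tends to its Poisson value. The filaments passing within $O(1/n)$ of the different junctions form independent Poisson line processes in the limit, and belong to a further junction with probability $o(1)$. They supply the independent $Z$'s. The limiting probabilities sum to one, which proves convergence. Applied to two roots in general position, the same argument gives independent trees.

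Now remove the cutoff on the tree. The variable $x=k^{-1/2}$ has intensity $\frac14\sqrt\beta\,\zeta\,ds\,dx\,d\theta_1d\theta_2$, so the total stiffness at each rod is finite. Consider a unit strain applied to the single source rod $j$,
\begin{equation}
I_j=\sum_i\left[\int(\delta_{ij}+v_i')^2ds+m\bar v_i^2\right]+\sum_\alpha k_\alpha(\sigma v)_\alpha^2,
\label{e:I}
\end{equation}
where $m\ge0$ is an auxiliary pinning. Let $P_m\le1$ be the infimum of $I_o$ over fields supported on finitely many rods. Clearly $P_m\downarrow P_0$ as $m\downarrow0$.

At $m=0$, hold all rods beyond some depth fixed and eliminate the others from the outside in. A rod of compliance $R$ at its parent junction costs $v^2/R$ there, and minimizing over the two daughter rods gives (\ref{e:q}). Finitely many rods approximate each depth arbitrarily well, because the total stiffnesses are finite. Multiplying lengths and compliances by $\Lambda$ removes $\beta$ from the intensity and gives the recursion above. Minimizing over the root gives (\ref{e:Phi}). Hence
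\begin{equation}
\langle P_0\rangle=\Phi(\Lambda).
\end{equation}
Since $k\propto\beta$, $\Phi$ is a nondecreasing concave function of $\beta$. It is therefore continuous, and $\Phi/\beta$ is nonincreasing.

The recursion does not run away. Suppose that $R\le R_*$ with probability at least $1/2$. Then springs with $q\ge1/(12R_*)$ occur along the rod at a rate at least $c\sqrt{R_*}$. If $24$ of them lie within unit distance of $s$, the Cauchy--Schwarz inequality gives $g(s,s)\le1+R_*/2$. For large $R_*$, which can be chosen uniformly for $\Lambda\ge1$, the supposition thus reproduces itself. The fixed point has nonzero springs, and $\Phi>0$.

For small $\Lambda$ we use rods of unit length. The trial field $v=\frac12-s$ gives $\Phi\le\langle\sum q\rangle$. Also $1/R\le\sum k$, which is $\beta$ times a stable variable of index $1/2$, so $\langle R^{-1/4}\rangle\le C\beta^{1/4}$. From $\int q\,dx\le C|\sigma_1\sigma_2|^{-1/2}(R_1R_2)^{-1/4}$ we obtain $\Phi\le C\beta$. The monotone ratio $\Phi/\beta$ then has a finite positive limit $c_0$.

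For large $\Lambda$ we use rods of length $\Lambda$. Lengthening a rod lowers $g$, so by induction $R$ and $g(0,0)$ decrease in distribution with $\Lambda$. Summing over springs with $s\le1$,
\[
\Big(1+\sum x^{-2}\Big)^{-1}\le g(0,0)\le1+\Big(\sum q\Big)^{-1}.
\]
The right side has finite mean, since $q\ge1/[4(x^2+2R_*)]$ on a Poisson process of constant rate in $x$. Moreover $g(0,s)$ decreases in $s$ and $\sum q_\alpha g(0,s_\alpha)=1$. Thus $g(0,\Lambda)$ is at most the inverse of the sum of all $q$, whose mean tends to zero. This proves (\ref{e:ends}), with $c_\infty=2\lim\langle g(0,0)\rangle$.

We bound the network energy by superposing local solutions of (\ref{e:I}). Fix $0<m<1$ and then large numbers $K$, $M$, $K'$, in this order. Let $B_j$ consist of the filaments and junctions reached from $j$ in at most $K$ steps through junctions with $\xi\le K$. Let $v^{j+}$ minimize $I_j$ among fields vanishing outside $B_j$, with all junctions $\xi\le K'$ counted. Let $v^{j-}$ minimize it when only the filaments and junctions of $B_j$ are kept. Call the minima $P^\pm\le1$. On the tree,
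\begin{equation}
\limsup_{K\to\infty}P^+\le P_m\le\lim_{K\to\infty}P^-.
\label{e:pm}
\end{equation}
The first inequality holds by definition, uniformly in $K'$.

For the second we adapt an argument of Bordenave, Caputo and Chafa\"{\i}~\cite{bcc}. A subsequence of the $v^{o-}$ converges uniformly on each rod to a field $v$ with $I_o(v)\le\lim P^-$. Since $m>0$, $\sum_i\max v_i^2$ is finite. At each rod, mark the stiffest daughter junctions until the unmarked ones have total stiffness at most $M_0$. The $a$th stiffest has root mean square stiffness $O(a^{-2})$ for $a\ge5$, so more than $a$ marks are needed with probability $O(M_0^{-2}a^{-2})$. The mean number of marks therefore tends to zero as $M_0\to\infty$, and for large $M_0$ all marked clusters are finite. We can then exhaust the tree by finite subtrees that cut only unmarked junctions. Setting $v=0$ outside one of them raises $I_o$ by at most $\sum_iM_i\max v_i^2$, where $M_i\le M_0$ is the stiffness cut at rod $i$. Each $M_i$ tends to zero, and dominated convergence gives (\ref{e:pm}).

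Call $j$ \emph{active} if at most $M$ filaments lie within $2K$ of the above steps, and each filament of $B_j$ has only regular junctions, of total stiffness at most $M$. We put $v^{j+}=0$ for inactive $j$. The inactive fraction $\delta$ tends to zero as $n\to\infty$ and then $M\to\infty$, uniformly in $K'$. Each filament lies in at most $M$ active sets $B_j$.

Different sources do not interfere on average. Let $X_j$ and $X'_j$ be vectors of strains, spring extensions or forces built linearly from $v^{j\pm}$ and the source $\delta_{ij}$. Then
\begin{equation}
\Big\langle\sum_{j,j'}\epsilon_j\epsilon_{j'}X_j\cdot X'_{j'}\Big\rangle
=H_{\rm aff}\left[\langle X_o\cdot X'_o\rangle_{\rm tree}+o(1)\right].
\label{e:orth}
\end{equation}
Indeed, for $j=o$ the sum over $j'$ is a bounded local function, so its mean converges to that on the tree. Reversing $s\to1-s$ on rod $o$ alone preserves the law of the tree. It sends the solution for any other source to its mirror image, and that for source $o$ to minus its mirror image. The terms with $j'\ne o$ therefore average to zero. The remaining term factorizes by isotropy. This symmetry is the reason why the Poisson ratio is affine.

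For the upper bound take $v=\sum_j\epsilon_jv^{j+}$. On every filament $|v_i|$ and $\|v_i'\|$ are at most a constant $A$ depending only on $m$ and $M$. The field vanishes on filaments with an irregular junction or with total stiffness above $M$. By (\ref{e:orth}), its stretching plus spring energy has mean at most $H_{\rm aff}[\langle P^+\rangle+\delta+o(1)]$.

The true minimal bending energy is a nonnegative quadratic form in the segment slopes. Its square root is subadditive, so we may treat two classes of segments separately. For the sides of regular junctions we use the clamped $J$-span shapes on the arms. These are disjoint, and by (\ref{e:slope}) they cost the spring energy up to $o(1)$ per filament. Sides of irregular junctions have zero slope.

All other segments have $\xi>K'$. For slopes $\omega_a$ on consecutive segments of lengths $l_a$, the natural cubic spline has $\int(w'')^2=\Delta\omega\cdot\mathsf A^{-1}\Delta\omega$. Here $\Delta\omega_a=\omega_a-\omega_{a-1}$, and $\mathsf A$ is tridiagonal with diagonal entries $(l_{a-1}+l_a)/3$ and off-diagonal entries $l_a/6$. Since $\mathsf A$ exceeds half of its diagonal part, (\ref{e:slope}) shows that segment $a$ costs at most $CA^2\hat k$, where
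\[
\hat k=\frac{\beta}{\xi^2}\left(\frac1{nl_{a-1}}+\frac1{nl_{a+1}}\right)
\]
and missing neighbors are omitted. The bracket exceeds $y$ with probability at most $C/y$. By (\ref{e:int}), the mean of $\sum\min(\hat k,1)$ per filament is therefore $O(\ln K'/K')$. We reset $v=0$ on the three filaments defining any such segment with $\hat k>1$. This affects a fraction $O(\ln K'/K')$ of the filaments, each at a cost at most $CA^2M$. Letting $n$, $K'$, $M$, $K$ tend to infinity in turn, and then $m\to0$, gives $\limsup\langle\min H\rangle/H_{\rm aff}\le\Phi$.

For the lower bound we construct a trial stress. Label each filament \emph{main} with probability $1-\eta$, and keep the others in \emph{reserve}. We apply the preceding definitions to the main network alone, for which $\beta$ becomes $(1-\eta)^5\beta$. A \emph{load} $r$ is a set of axial forces at the midpoints. It is \emph{balanced} if it does no work in any rigid motion. Suppose that tensions $\tau_i$ and bending moments $b_i$ satisfy $\sum\int(\tau v'+bw'')=r\cdot\bar v$ for all displacements. Completing the square gives
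\begin{equation}
H\ge\sum_i\int\left(2\epsilon_i\tau_i-\tau_i^2-b_i^2/\kappa\right)ds+2\,r\cdot\bar v.
\label{e:dual}
\end{equation}

A regular junction transmits a unit force as follows. On each arm let $b$ be the curvature of the free-ended $J$-span shape with unit initial slope, and interpolate $b$ linearly across the sides. On integrating by parts, each of its filaments contributes $n(\chi_++\chi_-)\omega$ to $\sum\int bw''$, where $\chi_\pm$ refer to its two arms. It also contributes the values of $w$ at the pins, with coefficients $O(n^{2.02})$. Multiply $b$ by $D/nZ$ and use (\ref{e:w}) and (\ref{e:slope}). The work becomes $(\sigma v)$, with two corrections. One is the variation of $v$ along the sides, which we cancel by bounded tensions there at negligible cost. The other consists of axial forces of total size $O(n^{-0.9})$ on the filaments at the pins. The bending cost $\sum\int b^2/\kappa$ is $[1+o(1)]/k$. Finally we carry each axial force to the midpoint of its filament by tension. The resulting load is balanced, because a rigid motion has no strain.

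For each active $j$, let the junctions of $B_j$ transmit the forces $k_\alpha(\sigma v^{j-})_\alpha$. Apart from the corrections, the Euler--Lagrange equations of (\ref{e:I}) give $\tau_i=\delta_{ij}+(v_i^{j-})'$, $r_i=-m\bar v_i^{j-}$ and $\int\tau_j=P^-$. The quadratic cost is at most $P^-$, and $|r|^2\le m$. Superpose these states with weights $\epsilon_j$. Each filament then carries boundedly many bounded junction forces. The small forces sum to $O(n^{0.1})$ per unit area, so their squares are negligible beside $n$. By (\ref{e:orth}), the sum in (\ref{e:dual}) has mean at least
\begin{equation}
(1-\eta)H_{\rm aff}\left[\langle P^-\rangle-\delta-o(1)\right],
\label{e:low}
\end{equation}
while $\langle|r|^2\rangle\le[m+o(1)]H_{\rm aff}$.

The main difficulty is the work $r\cdot\bar v$ of the leftover load. The network contains no pinning $m$, and a soft collective mode, invisible on the tree, could make this work large. We exclude this by letting the reserve filaments carry the load. Let $\mathcal E_i=\int[(v_i')^2+\kappa(w_i'')^2]$. At the minimum of $H$ the triangle inequality gives
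\begin{equation}
\Big\langle\sum_i\mathcal E_i\Big\rangle\le4H_{\rm aff}.
\label{e:E}
\end{equation}
Put $\rho=0.01$ and tile the cell with square blocks of side between $\rho/10$ and $\rho/5$. For a block $Q$, let $\mathcal L$ be the space of filaments with midpoint within $\rho$ of its center. Let $\mathcal E_Q$ be the sum of $\mathcal E_i$ over midpoints within unit distance.

We shall define \emph{good} blocks, by a criterion involving only this unit neighborhood that holds with probability at least $1-n^{-30}$, and prove the following inequality of Korn type. \emph{Let $r$ be any balanced load on the main filaments in $\mathcal L$, depending in any way on the main network. When $Q$ is good, all displacements obey}
\begin{equation}
|r\cdot\bar v|\le\Gamma\sqrt{\mathcal E_Q},\qquad
\langle\Gamma^2\rangle_{\rm reserve}\le C_\eta|r|^2.
\label{e:korn}
\end{equation}
Here $\Gamma$ does not depend on the displacement, and is set to zero when $Q$ is bad. The proof reduces the load in rounds, using fresh randomness in each, as in the golfing scheme of Gross~\cite{gross}.

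For each round $t\le T=\lceil3\log_2n\rceil$, take from the reserve two independent Poisson families, the \emph{carriers} and the \emph{props}, each of density $p_tN$ with $p_t=\eta/4t^2$. Call a crossing \emph{steep} if its sine is at least $0.01$ in magnitude. Write $U_i$ for the axial component of a rigid motion $U$, which is constant along $i$, and $|U|$ for its size near $Q$. With distances measured from its center, $Q$ is good if:

(a) $\mathcal L$ holds at most $Cn$ filaments, and no disc of radius $n^{-1.9}$ meets more than $40$ of them;

(b) the main filaments with midpoints in $Q$ satisfy $\sum U_i^2\ge cn|U|^2$ for all $U$, and likewise for each adjacent block;

(c) on each filament in $\mathcal L$, every interval of length $n^{-1/2}$ within distance $3\rho$ is steeply crossed by a prop in $\mathcal L$ from every round;

(d) three filaments bound a triangle, with angles at least $\pi/4$, that contains the disc of radius $2\rho$ and lies within distance $10\rho$.

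The second part of (a) fails with probability $O(n^{3.8}n^{-0.9\times41})$, by covering with discs. The other conditions fail with probability smaller than any power of $1/n$.

Condition (d) gives a crude form of (\ref{e:korn}). Each filament moves rigidly up to an error $C\sqrt{\mathcal E_i/\kappa}$. The hinged triangle is rigid, and each filament in $\mathcal L$ is pinned to it at two points at least $2\rho$ apart. Hence some $U$ satisfies
\begin{equation}
|\bar v_i-U_i|\le Cn^{5/2}\sqrt{\mathcal E_Q}\quad\text{for all }i\in\mathcal L.
\label{e:crude}
\end{equation}

Call a triple in $\mathcal L$ a \emph{relay} if $|D|\le h$ and its three crossings are steep and within distance $2\rho$. Give $\mathcal L$ its uniform probability measure. The pairs completing a relay with any given filament have measure between $ch$ and $Ch$. The filaments completing one with a given pair have measure at most $Ch$. We claim that, for small $h$,
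\begin{equation}
\frac1h\int_{\rm relays}(\sigma u)^2\ge c\|u\|^2
\label{e:gap}
\end{equation}
for all $u\in L^2(\mathcal L)$ orthogonal to the rigid motions.

The form on the left is a multiplication operator bounded below by $c$, plus an integral operator. The multiplier and the kernel are bounded and converge almost everywhere as $h\to0$. If (\ref{e:gap}) failed along a sequence of unit vectors, the integral term would converge along a weakly convergent subsequence. The multiplication term would then force strong convergence. The limit $u\ne0$ would satisfy $(\sigma u)=0$ for almost all steep concurrent triples. At almost every point $\mathbf y$ of the disc of radius $\rho$, two nearly perpendicular filaments then define a vector $\mathbf u(\mathbf y)$ such that $u=\hat t\cdot\mathbf u(\mathbf y)$ for filaments steep to both. A second use of the relation extends this to almost all filaments through $\mathbf y$. Filaments through two points give $[\mathbf u(\mathbf y)-\mathbf u(\mathbf y')]\cdot(\mathbf y-\mathbf y')=0$. So $u$ is a rigid motion, a contradiction.

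Consider now one round, with $p=p_t$, $h=d/n^2$ and $d=C_0p^{-3}$, which is at most a power of $\ln n$. The current balanced load $r$ acts on the \emph{old} filaments in $\mathcal L$, namely the main ones and those of earlier rounds. We condition on these. If (a) or (c) is ever found violated, we stop and set all further quantities to zero. Let $a$ assign a number $a_i$ to each old filament and the value of a function $u$, as in (\ref{e:gap}), to each carrier. Define
\[
\mathcal A(a)=\Big\langle\sum(\sigma a)^2\Big\rangle,
\]
summed over relays made of three carriers, or of two carriers and one old filament. The former contribute at least $cp^3nd\|u\|^2$ by (\ref{e:gap}). Those containing the old filament $i$ contribute at least $p^2d(ca_i^2-C\|u\|^2)$. There are at most $Cn$ old filaments, so $\sum a_i^2\le C\mathcal A/(p^3d)$. The minimizer of $\mathcal A(a)-2r\cdot a$ therefore exists, and has
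\begin{equation}
\mathcal A=r\cdot a\le C|r|^2/(p^3d).
\label{e:A}
\end{equation}

Give each such relay that is actually present the force $f=(\sigma a)$, and form the remainder $r''_i=r_i-\sum_{{\rm relays}\ni i}f\sigma_i$. By the Euler--Lagrange and Mecke equations, $r''_i$ has mean zero on each old filament. On a carrier its conditional mean is $-\phi_i$, where the rigid motion $\phi$ is the multiplier for the constraint on $u$. Test the equations with $\phi$ on all filaments. The load is balanced, $|(\sigma\phi)|\le Ch\|\phi\|$, and the mean number of relays is at most $Cnd$. Hence $pn\|\phi\|^2\le Ch\|\phi\|\sqrt{nd\mathcal A}$, and these means contribute $o(\mathcal A)$ to $\langle|r''|^2\rangle$.

The variances follow from the Poincar\'e inequality. An inserted carrier forms relays with $i$ and a third filament passing within $Ch$ of their crossing. By (a) there are at most $40$ old candidates, and the carriers among the candidates are Poisson with mean $O(nh)$. The variance of $r''_i$ is thus at most $C\langle\sum_{{\rm relays}\ni i}f^2\rangle$. The same holds for $\sum_{{\rm relays}\ni i}|f|$. Since each filament lies in at most $Cd$ relays on average,
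\begin{equation}
\langle|r''|^2\rangle\le C\mathcal A,\quad
\Big\langle\sum_i\Big(\sum_{{\rm relays}\ni i}|f|\Big)^2\Big\rangle\le Cd\mathcal A.
\label{e:var}
\end{equation}

The relay forces can be sustained by bending. Label the members of a relay $0,1,2$. From one end of its side on filament $0$, go outward a distance $1/n$ and then on to the first steep prop in $\mathcal L$, labeled $3$. The total distance $\gamma$ has $\langle n\gamma\rangle\le C/p$ when averaged over the props, which are independent of $f$. Let $\omega'$ be the mean slope of $w_0$ over this interval. Then $|\omega-\omega'|\le\sqrt{2\gamma\mathcal E_0/\kappa}$, while by (\ref{e:w}) $\omega'$ is a combination of values of $v$ with coefficients $O(n)$. Insert this in (\ref{e:slope}) and move all values to the midpoints. We find that $(\sigma\bar v)$ equals the work of a load of size $O(nh)$, plus a linear form $\Theta$ with
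\[
|\Theta|\le C(1+d\sqrt{n\gamma})\sqrt{\mathcal E_0+\mathcal E_1+\mathcal E_2}+Cnh\sqrt{\mathcal E_3}.
\]
Adding these small loads, weighted by $f$, to $r''$ gives the exact identity
\[
r\cdot\bar v=\sum_{\rm relays}f\Theta+r'\cdot\bar v.
\]
Since $\Theta$ vanishes on rigid motions, $r'$ is balanced. By (a) and (\ref{e:var}) the small loads have mean square norm at most $C(nh)^2nd\mathcal A=o(\mathcal A)$. For large $C_0$, (\ref{e:A}) and (\ref{e:var}) then give $\langle|r'|^2\rangle\le|r|^2/4$. The Cauchy--Schwarz inequality and (\ref{e:var}) also give $|\sum f\Theta|\le\Gamma_t\sqrt{\mathcal E_Q}$, with $\langle\Gamma_t^2\rangle\le Cd^3|r|^2/p$.

The load thus halves in each round, whereas the cost factor grows only as a power of $t$. After $T$ rounds we dispose of the remainder by (\ref{e:crude}). In terms of the initial load,
\[
\langle\Gamma^2\rangle^{1/2}\le C|r|\Big[\sum_t(d_t^3/p_t)^{1/2}2^{-t}+n^32^{-T}\Big],
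\]
which proves (\ref{e:korn}).

We return to the load in (\ref{e:dual}). Write it as $\sum_{Q'}r^{Q'}$, where the balanced load $r^{Q'}$ comes from the junctions located in $Q'$. Let $F_{Q'Q}$ be its resultant force and torque on the filaments with midpoints in $Q$, regarded as a linear form on rigid motions. It vanishes for blocks more than unit distance apart, and $\sum_QF_{Q'Q}=0$. By translation invariance the mean force on a filament depends only on its direction. The mean torque on a block about its center therefore vanishes. So does the mean force, as it is the same for all blocks and the total is zero. Thus $\sum_{Q'}\langle F_{Q'Q}\rangle=0$, and for any rigid motions $U^Q$,
\begin{align}
r\cdot\bar v={}&\sum_Q\sum_{i\in Q}r_i(\bar v_i-U_i^Q)\nonumber\\
&+\sum_{Q',Q}\big(F_{Q'Q}-\langle F_{Q'Q}\rangle\big)(U^Q-U^{Q'}).
\label{e:split}
\end{align}

Choose $U^Q$ as the least squares fit to $\bar v$ on the main filaments of $Q$, and consider first the terms involving only good blocks. Each term of the first sum is the work of a balanced load, the projection of $r$ on that block orthogonal to the rigid motions. By (\ref{e:E}) and (\ref{e:korn}) these terms total at most $C_\eta[\sqrt m+o(1)]H_{\rm aff}$ in mean. By (b), each component of $U^Q-U^{Q'}$ for adjacent blocks is the work of a balanced load of norm $O(n^{-1/2})$. We apply (\ref{e:korn}) to these along bounded chains of blocks. The resultants $F_{Q'Q}$ depend only on the main network. Up to the small corrections they are sums of bounded local functions, so the independence of two roots gives them variance $o(n^2)$. The second sum is therefore $o(H_{\rm aff})$ in mean.

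It remains to allow for bad blocks. Events of probability $o(1)$ may be discarded, using $H\ge0$, because the sum in (\ref{e:dual}) is bounded per filament. For $W\le n$ this removes all bad blocks. Otherwise surround each by a disc of radius $10$. Badness has a finite range of dependence, so counting connected sets shows that a given block belongs to a cluster of $a$ discs with probability at most $C^an^{-30\max(1,ca)}$. We may thus assume that no cluster has diameter above $W/10$. Fill the holes of the clusters and call the maximal resulting sets \emph{islands}.

The boundary of an island $\mathcal I$ with $a$ discs is a connected curve of length $O(a)$, and all blocks within distance $9$ of it are good. Chaining (\ref{e:crude}) along it, by means of (b), gives one rigid motion $U^{\mathcal I}$ with
\begin{equation}
|\bar v_i-U_i^{\mathcal I}|\le Cn^{5/2}a^2\sqrt{\mathcal E_{\mathcal I}}
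\label{e:island}
\end{equation}
for midpoints within distance $8$ of the boundary. Here $\mathcal E_{\mathcal I}$ is the energy within distance $10$ of it. These regions have bounded overlap, since the islands are disjoint and contain the discs that bound them.

Delete from the trial stress all junctions in blocks centered in islands. Let $\tilde v$ equal $U^{\mathcal I}$ at depth greater than $5$ in $\mathcal I$, and $\bar v$ elsewhere. The work of the remaining load is
\[
r\cdot\tilde v-\sum_{\mathcal I}\sum_{Q'\in\mathcal I}r^{Q'}\cdot(\tilde v-U^{\mathcal I}).
\]
Apply (\ref{e:split}) to $\tilde v$, with $U^Q=U^{\mathcal I}$ for blocks in $\mathcal I$. Terms with no block in an island are those already estimated. The others, and the double sum just displayed, are bounded by (\ref{e:island}) times $CN_{\mathcal I}$, summed over islands. Here $N_{\mathcal I}$ is $na^2$ plus the number of filaments within distance $2$ of $\mathcal I$. The cluster estimate and the Cauchy--Schwarz inequality give $\langle\sum_{\mathcal I}a^4N_{\mathcal I}^2\rangle\le Cn^{-13}W^2$. With (\ref{e:E}), all these terms are $o(H_{\rm aff})$ in mean. So is the change in (\ref{e:low}) caused by the deletion.

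Combining (\ref{e:dual}), (\ref{e:low}) and these estimates,
\[
\liminf_{n\to\infty}\frac{\langle\min H\rangle}{H_{\rm aff}}\ge(1-\eta)\left[\langle P^-\rangle-\delta\right]-C_\eta\sqrt m,
\]
where $C_\eta$ is independent of $m$, $K$ and $M$. Let $M\to\infty$, then $K\to\infty$ using (\ref{e:pm}), and then $m\to0$. The right side is in the limit at least $(1-\eta)\Phi[(1-\eta)^{5/3}\Lambda]$. Letting $\eta\to0$ completes the proof of (\ref{e:main}).

To summarize, in dense Mikado networks (1)~the moduli follow an exact master curve, given by (\ref{e:q}) and (\ref{e:Phi}); (2)~the crossover length is $\lambda=l_{\rm c}(l_{\rm c}/l_{\rm b})^{2/3}$, with $G\propto\kappa L^3/l_{\rm c}^6$ at the bending end of this curve and a correction of order $\lambda/L$ at the affine end; and (3)~the Poisson ratio is affine along the whole curve. We have not obtained a rate of convergence in $L/l_{\rm c}$, nor evaluated $\Phi$ numerically. Networks with a few tens of crosslinks per filament may well show the different effective exponents reported in simulations. Solving the single-rod recursion would allow them to be compared with the limit without any fitting parameter.

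\begin{thebibliography}{99}
\bibitem{review} C.P. Broedersz and F.C. MacKintosh, Rev. Mod. Phys. {\bf 86}, 995 (2014).
\bibitem{hlm} D.A. Head, A.J. Levine and F.C. MacKintosh, Phys. Rev. Lett. {\bf 91}, 108102 (2003).
\bibitem{long} D.A. Head, A.J. Levine and F.C. MacKintosh, Phys. Rev. E {\bf 68}, 061907 (2003).
\bibitem{wf} J. Wilhelm and E. Frey, Phys. Rev. Lett. {\bf 91}, 108103 (2003).
\bibitem{hf} C. Heussinger and E. Frey, Phys. Rev. Lett. {\bf 97}, 105501 (2006); C. Heussinger, B. Schaefer and E. Frey, Phys. Rev. E {\bf 76}, 031906 (2007).
\bibitem{das} M. Das, F.C. MacKintosh and A.J. Levine, Phys. Rev. Lett. {\bf 99}, 038101 (2007).
\bibitem{chen} S. Chen, T. Markovich and F.C. MacKintosh, Phys. Rev. Lett. {\bf 130}, 088101 (2023).
\bibitem{cox} H.L. Cox, Br. J. Appl. Phys. {\bf 3}, 72 (1952).
\bibitem{aat} R. Abou-Chacra, P.W. Anderson and D.J. Thouless, J. Phys. C {\bf 6}, 1734 (1973).
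\bibitem{lp} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017).
\bibitem{dst} L. Decreusefond, M. Schulte and C. Th\"ale, Ann. Probab. {\bf 44}, 2147 (2016).
\bibitem{as} D. Aldous and J.M. Steele, in \emph{Probability on Discrete Structures}, edited by H. Kesten (Springer, 2004).
\bibitem{bcc} C. Bordenave, P. Caputo and D. Chafa\"{\i}, Ann. Probab. {\bf 39}, 1544 (2011).
\bibitem{gross} D. Gross, IEEE Trans. Inf. Theory {\bf 57}, 1548 (2011).
\end{thebibliography}

\end{document}
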